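\documentclass[pre,reprint,amsmath,amssymb,aps,floatfix]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Steering Chimera States - Any position from one fixed excitable unit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a nonlocally coupled ring of FitzHugh-Nagumo elements that is controlled by excitable units at fixed sites, whose thresholds are switched in time.
Simulations have shown that a static block of such units attracts the incoherent region of a chimera state.
Here we prove that one unit can produce any chimera of the ring at any position and with any accuracy, from every initial state that is not mirror symmetric about this unit.
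Two units that are not opposite each other connect any two states exactly and in arbitrarily short time.
They can also produce a prescribed chimera without knowledge of the initial state.
The results hold for the full equations, for arbitrarily large rings and every coupling strength.
The protocols use large thresholds, and we show that a few units cannot break the stable synchrony of a large ring without them.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A ring of identical oscillators with nonlocal coupling can split into a synchronized and a desynchronized domain.
These \textit{chimera states} were discovered in phase models \cite{KUR02,ABR04} and also occur for FitzHugh-Nagumo elements \cite{OME13}.
They have been realized in optical, chemical and mechanical experiments \cite{HAG12,TIN12,MAR13}.
The ring does not single out a position for the incoherent region, and a chimera often coexists with stable synchrony.
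Both the position and the presence of a chimera are therefore natural goals of control.

Existing schemes use feedback on the coupling \cite{SIE14,BIC15,OME16} or pin a part of the network \cite{GAM16}.
Closest to our work, Isele, Hizanidis, Provata and H\"ovel \cite{ISE16} made a block of FitzHugh-Nagumo elements excitable.
They found numerically that this barrier attracts the incoherent region, even if it consists of one unit, and that a wider barrier can create a chimera from synchrony.
A pacemaker node has similar effects \cite{RUZ19}.
In both cases the chimera moves to the actuator, so a new position requires a new actuator.
Recently, Mircheski and Nakao \cite{MIR26} derived equations for the position and phase of a chimera in a continuum of phase oscillators, and locked the position to a weak, spatially distributed field.
These studies rest on simulations or on perturbation theory.

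Control theory offers other tools.
Symmetry is known to obstruct the control of networks, and this has been examined for FitzHugh-Nagumo motifs of three nodes \cite{WHA15}.
Bracket conditions have been established for networks of anharmonic springs \cite{CUN14}.
Short, strong inputs that pass through an odd nonlinearity create new control directions.
This saturation method is due to Jurdjevic and Kupka \cite{JUR85} and has been developed for fluid and reaction-diffusion equations \cite{AGR05,GLA18,NER19}.
We use it as our first step.
It cannot settle the case of one unit on a ring, because all the directions it creates are mirror symmetric.

In this study, we keep the equations and the control parameter of Ref.~\cite{ISE16}, but let the height of the barrier depend on time.
We prove that one fixed unit then reaches every chimera at every position.
The asymmetric part of the state is steered indirectly, through the damping that the symmetric part exerts on it.
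We also prove that two units control the ring completely, and we give a lower bound on the barrier height.
To our knowledge, these are the first global controllability results for chimera states in this model.

Section~\ref{sec:model} sets up the model, Sec.~\ref{sec:effect} presents the results, and Sec.~\ref{sec:conclusion} discusses their scope.
The longer proofs are given in the appendices.

\section{Model}\label{sec:model}

The ring consists of $N$ units with activators $u_i$ and inhibitors $v_i$, each coupled to $R$ neighbors on either side.
Indices are taken modulo $N$, and $|i-j|$ is the distance along the ring.
We define
\begin{equation}
(Ku)_i=\frac{\sigma}{2R}\sum_{|j-i|\le R}(u_i-u_j),\qquad M=1+sK,
\end{equation}
and write $c=\cos\phi$, $s=\sin\phi$ for the coupling phase $\phi$.
The system of Refs.~\cite{OME13,ISE16} then reads
\begin{subequations}\label{eq:ring}
\begin{align}
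\ve\dot u&=(1-cK)u-u^3/3-Mv,\\
\dot v&=Mu-cKv+a.
\end{align}
\end{subequations}
Products of vectors are taken componentwise, $\one=(1,\dots,1)$, and $e_i$ is the $i$th unit vector.
Throughout, we assume
\begin{equation}
\ve,\sigma>0,\qquad 0<\phi<\frac\pi2,\qquad 1\le R\le\frac{N-3}{2}.
\end{equation}
The matrix $K$ is symmetric and positive semidefinite, and its kernel is spanned by $\one$.
Hence $M$ is invertible.
The terms with $M$ cancel in the derivative of $\ve|u|^2+|v|^2$, which therefore grows at most exponentially.
Solutions thus exist for all positive times.

A unit is oscillatory for $|a_i|<1$ and excitable for $|a_i|>1$.
The \emph{free ring} has $a=a_\text{osc}\one$ with $|a_\text{osc}|<1$, and we write it as $\dot x=F(x)$ with $x=(u,v)$.
The \emph{barrier} is a fixed set of $b$ units.
A \emph{protocol} prescribes their thresholds, or \emph{heights}, on a finite time interval.
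The heights are piecewise constant, with finitely many switches, and satisfy $|a_i(t)|>1$.
All other units keep the value $a_\text{osc}$, and after the protocol the ring is free again.
A state is \emph{approachable} from $x^0$ if protocols take $x^0$ arbitrarily close to it.
By continuous dependence on initial data, this relation is transitive.

We do not need a particular definition of a chimera.
We call a state \emph{sustained} if the free solution through it exists and is bounded for all $t\le0$.
Every point of a compact invariant set is sustained.
This includes periodic and chaotic chimeras with any number of incoherent regions, whether stable or not.
Rotating a sustained state along the ring gives another one.
Long-lived transients are covered as well: a state that has spent a long enough time in a given compact set is as close as we wish to a sustained state in that set.
Otherwise a limit of counterexamples would have its whole past in the set, a contradiction.

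Finally, a vector $f$ is \emph{even} if $f_{-j}=f_j$ and \emph{odd} if $f_{-j}=-f_j$.
A state is \emph{mirror symmetric} if $u$ and $v$ are even.

\section{Effect of switched excitable units}\label{sec:effect}

\subsection{Forcing of the ring through the barrier}\label{sec:forcing}

We consider two barriers: the single unit $\{0\}$, and a pair $\{0,k\}$ with $2k\not\equiv0\pmod N$.
Let $\cU$ be the space of even vectors in the first case and $\R^N$ in the second.

We call a continuous map of the state space \emph{realizable in time $T$} if, for every compact set and every $\eta>0$, one protocol of duration at most $T+\eta$ reproduces the map on that set up to an error $\eta$.
Compositions of realizable maps are realizable, and the times add.
Locally uniform limits are realizable if the times converge.

\begin{lemma}\label{lem:forcing}
Let $\mathcal W=\cU\times\R\one$.
Translations by vectors of $\mathcal W$ are realizable in time $0$.
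For every piecewise continuous $w:[0,T]\to\mathcal W$, the time-$T$ map of $\dot x=F(x)+w(t)$ is realizable in time $T$.
\end{lemma}

The proof is given in Appendix~\ref{app:forcing}.
One unit can thus imitate any even forcing of the activators, as well as a common shift of all thresholds.
Two units can imitate any forcing of the activators.

\subsection{Controlling the location of the chimera}\label{sec:location}

With the barrier $\{0\}$, Eqs.~\eqref{eq:ring} commute with the reflection $j\mapsto-j$, so a mirror symmetric state stays symmetric.
Our main result says that this is the only obstacle to reaching a chimera.

\begin{theorem}\label{thm:one}
Let the barrier be the single unit $0$, and assume
\begin{equation}\label{eq:cond}
|1-\ve|\cos\phi\le2\sqrt\ve\,\sin\phi .
\end{equation}
Then every sustained state is approachable from every state that is not mirror symmetric.
\end{theorem}

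Condition~\eqref{eq:cond} does not involve $N$, $R$ or $\sigma$.
For the values $\ve=0.05$ and $\phi=\pi/2-0.1$ of Ref.~\cite{ISE16}, its two sides are about $0.095$ and $0.445$.
In this setting unit $0$ can shift a chimera by any number of sites, or exchange it for any coexisting chimera.
If the target belongs to an attractor with an open basin, a sufficiently accurate protocol leaves the ring in that basin.
In general, the ring follows the target solution for any prescribed finite time.

\emph{Proof.}
We split $u=p+y$ and $v=q+z$, with $p,q$ even and $y,z$ odd.
By Lemma~\ref{lem:forcing}, we can set $p$ to any even vector and hold it there by an even forcing.
Approximating by step functions, we may treat $p(t)$ as an arbitrary piecewise continuous input.
The remaining variables obey
\begin{equation}\label{eq:q}
\dot q=Mp-cKq+a_\text{osc}\one
\end{equation}
and, with $d=p^2$,
\begin{subequations}\label{eq:odd}
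\begin{align}
\ve\dot y&=(1-cK)y-(d+y^2/3)\,y-Mz,\\
\dot z&=My-cKz .
\end{align}
\end{subequations}
The end points of this system, combined with any even $p$, are approachable in Eqs.~\eqref{eq:ring}.

The odd part $\xi=(y,z)$ feels the control only as a nonnegative damping $d_j$, which can be chosen separately for each pair of sites $\pm j$.
Appendix~\ref{app:odd} shows that this is enough:

\begin{lemma}\label{lem:odd}
Assume \eqref{eq:cond}.
Piecewise continuous dampings $d_j(t)\ge0$ steer Eqs.~\eqref{eq:odd} from any $\xi^0\ne0$ arbitrarily close to the odd part of any sustained state.
\end{lemma}

It remains to adjust $q$.
Let $x^*(t)$, $t\le0$, be the bounded free solution that ends at the target, and fix $t_0<0$.
The state $x^*(t_0)$ is sustained, so some $d(t)$ brings $\xi$ as close to $\xi^*(t_0)$ as we wish.
We produce this damping by $p=\pm\sqrt d$ with a rapidly alternating sign.
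The sign does not affect $\xi$, and the term $Mp$ averages out of Eq.~\eqref{eq:q}.
The mean-free part $q_\perp$ therefore ends with $|q_\perp|\le|q^0_\perp|+1$, independently of $t_0$ and of the accuracy.

Next we apply $p=p^*(t)$ on $[t_0,0]$.
Then $\xi$ ends as close to $\xi^*(0)$ as we wish, while $q-q^*$ evolves by the matrix $-cK$.
Its mean-free part starts below a bound independent of $t_0$ and decays exponentially, so it ends small if $|t_0|$ is large.
A final translation in $\mathcal W$ corrects $p$ and the mean of $q$. \hfill$\square$

Three restrictions are intrinsic to a single unit.
Equations~\eqref{eq:odd} give
\begin{align}
\frac12\frac{d}{dt}\big(\ve|y|^2+|z|^2\big)\le{}&\sum_j\Big(1-d_j-\frac{y_j^2}{3}\Big)y_j^2\nonumber\\
&-c\langle z,Kz\rangle,\label{eq:energy}
\end{align}
and $K$ is positive definite on odd vectors.
First, the odd part obeys a bound that is independent of the protocol, so some restriction on the targets is necessary.
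Second, its energy norm grows at most like $e^{t/\ve}$, so amplifying the asymmetry takes time.
Third, a protocol takes mirror images to mirror images, so it must depend on the initial state if the target is asymmetric.

\subsection{Generation of a prescribed chimera}\label{sec:generation}

The reflection argument also applies to a block of units with a common height.
Starting from exact synchrony, the ring stays symmetric about the center of the block.
The asymmetry seen in Ref.~\cite{ISE16} must therefore be seeded by numerical errors, as suspected there.
A second, independently switched unit removes this obstacle and the three restrictions above.

\begin{theorem}\label{thm:two}
Let the barrier be $\{0,k\}$ with $2k\not\equiv0\pmod N$, and let $x^*$ be any state.

(a) For every $x^0$ and $T>0$, a protocol of duration at most $T$ takes $x^0$ exactly to $x^*$.

(b) For every bounded set and every $\eta>0$, a single protocol takes all states of this set to within $\eta$ of $x^*$.

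For the barrier $\{0\}$, part (a) holds if $x^0$ and $x^*$ are mirror symmetric, and part (b) holds if $x^*$ is.
\end{theorem}

The barrier in the first statement is minimal, since a single unit or a pair of opposite units is fixed by a reflection.
The result is a nonlinear effect.
For $N=1000$ and $R=350$, the Fourier modes $20,40,\dots,980$ of $K$ all have the eigenvalue $\sigma$.
With fewer than $49$ barrier units, some combination of them vanishes on the barrier, and the linearization about synchrony is not controllable (compare Ref.~\cite{YUA13}).

We will use Krener's theorem \cite{KRE74}.
Suppose that the Lie algebra generated by a family of smooth vector fields spans the tangent space at a point.
Then, for each $\tau>0$, the points reached from it in time at most $\tau$, by following finitely many of these fields in succession, form a set with nonempty interior.

\emph{Proof of Theorem~\ref{thm:two}.}
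(a) We work in the invariant space $X=\cU\times\cU$.
By Lemma~\ref{lem:forcing}, we can hold $u$ at a constant $p\in\cU$ for a time $\tau$.
This gives
\begin{equation}
v(\tau)=e^{-cK\tau}v^0+\int_0^\tau e^{-cKt}\,dt\;(Mp+a_\text{osc}\one).
\end{equation}
Both the integral and $M$ are invertible on $\cU$, so $v(\tau)$ can be any vector of $\cU$.
A translation then sets $u$.
Hence a dense subset of $X$ is reached in time at most $T/2$.

Now consider the vector fields with barrier heights $\pm2$.
Their Lie algebra contains $F$, and by step 5 of Appendix~\ref{app:forcing} it contains the constant fields $(f,0)$ with $f\in\cU$.
The bracket of $(f,0)$ with $F$ has the $v$-component $Mf$, so the algebra spans $X$ at every point of $X$.
Krener's theorem in reversed time gives an open subset of $X$ from which $x^*$ is reached exactly in time at most $T/2$.
This subset meets the dense set.

(b) By Lemma~\ref{lem:forcing}, the barrier can imitate the threshold $a=3\cdot\one$.
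This system has the equilibrium $x^e=(-3\cdot\one,6\cdot\one)$.
Since $(u_i^2-3u_i+9)/3\ge9/4$, the deviation from $x^e$ satisfies
\begin{equation}
\frac12\frac{d}{dt}\big(\ve|\delta u|^2+|\delta v|^2\big)\le-\frac54|\delta u|^2 .
\end{equation}
If $\delta u\equiv0$, then $M\delta v\equiv0$.
By LaSalle's principle, $x^e$ is globally asymptotically stable, and so it attracts bounded sets uniformly.
One protocol therefore takes the given set into any chosen neighborhood of $x^e$.
We append the protocol of part (a) from $x^e$ to $x^*$ and use its continuity. \hfill$\square$

\subsection{Required height of the barrier}\label{sec:height}

The protocols above contain high pulses, and one may ask whether moderate heights could do the same.
To answer this, write $X_i=(u_i,v_i)$ and the free ring as
\begin{equation}
\dot X_i=f_0(X_i)-\sum_jK_{ij}\mathbf BX_j,\quad
\mathbf B=\begin{pmatrix}c/\ve&s/\ve\\-s&c\end{pmatrix},
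\end{equation}
where $f_0$ is the vector field of an uncoupled unit.
Let $I$ be a compact interval.
We say that synchrony is \emph{stable on $I$} if $f_0$ has an exponentially stable limit cycle $\gamma$ and the master stability equation \cite{PEC98}
\begin{equation}\label{eq:msf}
\dot\zeta=\big[Df_0(\gamma(t))-\kappa\mathbf B\big]\zeta
\end{equation}
is asymptotically stable for every $\kappa\in I$.

\begin{theorem}\label{thm:height}
Let synchrony be stable on $I$, and let $\eta>0$.
There is $\delta>0$, independent of $N$, $R$ and the barrier, with the following property.
Suppose that the nonzero eigenvalues of $K$ lie in $I$, that all heights satisfy $|a_i(t)|\le A$ with $A\ge1$, and that
\begin{equation}
bA\le\delta\sqrt R .
\end{equation}
If the ring starts within Euclidean distance $\delta$ of the synchronous cycle, all units outside the barrier stay within $\eta$ of each other for all times.
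\end{theorem}

The proof is given in Appendix~\ref{app:height}.
For growing rings with fixed $R/N$ and stable synchrony, a fixed number of units thus needs heights of order at least $\sqrt N$ to create a chimera.
The bound also applies to the static barrier of Ref.~\cite{ISE16}: at fixed height, its width must grow with the ring.

\section{Conclusion}\label{sec:conclusion}

We have determined what one or two switched excitable units can do in a nonlocally coupled FitzHugh-Nagumo ring, with the coupling left unchanged.
Under condition~\eqref{eq:cond}, one unit reaches every sustained pattern unless the initial state is mirror symmetric about it.
In particular, the position of a chimera is no longer tied to the position of the barrier.
Two units that are not opposite each other reach every state exactly, and they can place a chimera without any measurement of the ring.

These gains come at a price.
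A static barrier is simple and of moderate height, whereas our protocols are high and rapidly switched, and their design uses the model equations.
We have given no upper bound on their heights or on the number of switches, and we do not claim that the bound of Theorem~\ref{thm:height} is sharp.
The theorems apply to whichever chimeras the ring possesses.
They do not prove that chimeras exist, nor that a static barrier attracts them.

Theorem~\ref{thm:height} concerns only the escape from synchrony.
It leaves open whether one fixed unit of bounded height can move an existing chimera to an arbitrary position, which would be the natural next step toward experiments.

\appendix

\section{Construction of the effective forcing}\label{app:forcing}

We prove Lemma~\ref{lem:forcing}.
Let $J$ be the linear space of all $w$ for which the translation by $\lambda w$ is realizable in time $0$ for every real $\lambda$.

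\emph{1. Pulses and flows.}
A height $\lambda/\tau$ applied for a time $\tau\to0$ shows that
\begin{equation}\label{eq:rule1}
(0,e_i)\in J\quad\text{for every barrier unit } i.
\end{equation}
We now alternate the flow for constant heights $2$ with small translations in $J$.
By the Lie--Trotter formula, the flow of $F+w$ is realizable for every $w\in J$, including $w=0$.
Step functions extend this to piecewise continuous $w(t)$.
It remains to show that $J\supset\mathcal W$.

\emph{2. Scaling.}
This is the argument of Refs.~\cite{JUR85,GLA18,NER19}.
For $w\in J$, translate by $\lambda w$, run the free ring for a time $\tau$, and translate back.
The result is the time-one map of the field $\tau F(x+\lambda w)$.
Fix $\mu\in\R$ and let $\tau\to0$.
For $w=(0,g)$ and $\lambda=\mu/\tau$, this field tends to $-\mu(Mg/\ve,cKg)$.
For $w=(f,g)$ and $\lambda^3=\mu/\tau$, it tends to $-\mu(f^3/(3\ve),0)$.
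Both limits are locally uniform, so
\begin{align}
(0,g)\in J&\ \Rightarrow\ (Mg/\ve,\,cKg)\in J,\label{eq:rule2}\\
(f,g)\in J&\ \Rightarrow\ (f^3,0)\in J.\label{eq:rule3}
\end{align}

\emph{3. An algebra.}
Let $U=\{f:(f,0)\in J\}$ and $V=\{g:(0,g)\in J\}$, and let $P\supset U$ be the set of first components of vectors in $J$.
By Eq.~\eqref{eq:rule3} and polarization, the product of any three elements of $P$ lies in $U$.
So $f\in P$ implies $f^3,f^5,\ldots\in U$.
Moreover, $f=f^3r(f^2)$, where the polynomial $r$ interpolates $1/t$ at the nonzero entries of $f^2$.
Hence $P=U$ and $J=U\times V$.

As $c\ne0$, Eq.~\eqref{eq:rule2} now gives $KV\subset V$, and then $V=MV\subset U$.
Thus $V$ contains $h(K)e_0$ for every polynomial $h$.
Projecting onto the kernel of $K$, we find $\one\in V\subset U$.
It follows that $U$ is closed under products.

\emph{4. Separation of the sites.}
Let $W_{ij}=1$ for $|i-j|\le R$ and $W_{ij}=0$ otherwise.
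The matrix $W$ is a polynomial in $K$.
Counting the overlap of two arcs, or of their complements, gives
\begin{equation}
(W^2)_{ij}=\text{const}+\omega(i-j),\quad\omega(j)=\max(\ell-|j|,0),
\end{equation}
with $\ell=\min(2R+1,N-2R-1)\ge2$.
Let $\alpha,\beta\in(0,N/2)$ be both integers or both half-integers.
The ring distances satisfy $|\alpha+\beta|>|\alpha-\beta|$, so
\begin{equation}\label{eq:Omega}
\Omega_{\alpha\beta}=\omega(\alpha-\beta)-\omega(\alpha+\beta)\ge0,
\end{equation}
with strict inequality for $|\alpha-\beta|\le1$.

For an even vector $g$, put $\nabla g(\alpha)=g_{\alpha-1/2}-g_{\alpha+1/2}$ at half-integers $\alpha$.
This function is odd, and hence $\nabla(W^2g)=\Omega\nabla g$ on $(0,N/2)$.
There $\nabla e_0$ is the unit vector at $\alpha=1/2$, so all entries of $\Omega^N\nabla e_0$ are positive.
The even vector $W^{2N}e_0\in U$ therefore decreases strictly with the distance from site $0$.
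Its componentwise polynomials give all even vectors.

For the barrier $\{0,k\}$, the same argument applies about site $k$.
Then $U$ contains the indicators of $\{j,-j\}$ and $\{j,2k-j\}$.
Their product is $e_j$, because $2k\not\equiv0$.
In both cases $U\supset\cU$, which proves the lemma. \hfill$\square$

\emph{5. Brackets.}
Steps 3 and 4 apply to any linear space with the properties \eqref{eq:rule1}--\eqref{eq:rule3}.
The constant fields in the Lie algebra used for Theorem~\ref{thm:two} form such a space.
Indeed, differences of the generators give Eq.~\eqref{eq:rule1}.
One bracket of $F$ with $(0,g)$ gives Eq.~\eqref{eq:rule2}, and three brackets with $(f,g)$ give Eq.~\eqref{eq:rule3}.

\section{Steering the odd part by damping}\label{app:odd}

We prove Lemma~\ref{lem:odd}.
Odd vectors are described by their entries $j=1,\dots,n$, where $n=\lfloor(N-1)/2\rfloor\ge2$.
Let $\cR\subset\R^{2n}$ be the closure of the set reached from $\xi^0$ in Eqs.~\eqref{eq:odd}.
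It is forward invariant under every damping.
We first show that $\cR$ contains a ball around $0$, and then enlarge the amplitude along the past of the target.

\emph{1. A linear system.}
For diagonal $\theta$ with entries in $[0,1]$, the contraction $C_\theta(y,z)=(\theta y,z)$ maps $\cR$ into itself.
To see this, apply $d_j=-(\ve/\tau)\ln\theta_j$ for a time $\tau\to0$, and take a further limit for vanishing entries.
Next consider
\begin{equation}\label{eq:lin}
\ve\dot y=\big(1-cK-D(t)\big)y-Mz,\quad\dot z=My-cKz,
\end{equation}
where $D$ is diagonal, piecewise continuous and bounded below by a positive constant.
A solution with $y_j^2/3\le D_j$ also solves Eqs.~\eqref{eq:odd}, with $d_j=D_j-y_j^2/3$.
Let $\Gamma$ be the semigroup generated by the propagators of Eq.~\eqref{eq:lin} and the invertible contractions.
Each $G\in\Gamma$ then maps all sufficiently small points of $\cR$ into $\cR$.

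\emph{2. Uniform damping.}
Let $\kappa$ run through the distinct eigenvalues of $K$ on odd vectors.
For scalar $D$, the propagator acts on the pair $(y,z)$ in each eigenspace as a positive number times a matrix $g_\kappa\in SL(2,\R)$.
We claim that every family $(g_\kappa)$ occurs.
The argument combines the recurrence criterion of Ref.~\cite{JUR72} with the Vandermonde argument of ensemble control \cite{LI06}.

The matrices $g_\kappa$ are generated by
\begin{equation}
X_\kappa(D)=\frac{1-D-(1-\ve)c\kappa}{2\ve}\,Z+m_\kappa\Big(E_--\frac{E_+}{\ve}\Big),
\end{equation}
where $m_\kappa=1+s\kappa$, $Z=\text{diag}(1,-1)$, and $E_+$, $E_-$ are the upper and lower off-diagonal matrix units.
Condition~\eqref{eq:cond} gives
\begin{equation}
\det X_\kappa(1)\ge(m_\kappa^2-s^2\kappa^2)/\ve>0 .
\end{equation}
So the families $X(1)$ and $X(D')$, with $D'\ne1$ close to $1$, generate relatively compact one-parameter subgroups of $\mathcal G=\prod_\kappa SL(2,\R)$.

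Their Lie algebra contains $(Z)_\kappa$.
Brackets with this element give $(m_\kappa E_\pm)_\kappa$, and further brackets give $(m_\kappa^2Z)_\kappa$ and $(m_\kappa^{2r+1}E_\pm)_\kappa$ for all $r\ge0$.
The $m_\kappa$ are positive and distinct, so we obtain the full Lie algebra of $\mathcal G$.

Let $S$ be the semigroup generated by the two flows for positive times.
By relative compactness, its closure also contains the flows for negative times.
These flows generate the connected group $\mathcal G$, so $S$ is dense.
By Krener's theorem, $S^{-1}$ has interior points.
Hence $gS^{-1}$ meets $S$ for every $g\in\mathcal G$, and $S=\mathcal G$.

\emph{3. Motion within $\cH=\{z=0\}$.}
We claim that $\Gamma$ takes any nonzero point of $\cH$ to a positive multiple of any other.
Consider the maps of $\cH$ induced by elements of $\Gamma$ that preserve $\cH$, up to positive factors.
The contractions give all positive diagonal matrices.

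By step 2, choose $S_\kappa^\pm\in\Gamma$ for which $g_\kappa$ is the rotation by $\pm\pi/2$ and all other $g_{\kappa'}$ are the identity.
For scalar $\theta_\kappa\in(0,1]$, the map $S^-_\kappa C_{\theta_\kappa}S^+_\kappa$ preserves $\cH$.
Apart from fixed positive factors, it multiplies the eigenspace $\kappa$ by $1$ and all others by $\theta_\kappa$.
The product of these maps over $\kappa$ thus acts on the eigenspace $\kappa$ by a factor proportional to $h(\kappa)/\theta_\kappa$, with a fixed $h>0$.
Choosing the $\theta_\kappa$, we obtain every positive function of $K$, and in particular $e^{tW^2}$ for all real $t$.

On odd vectors, $W^2$ is the symmetric matrix $\Omega$ of Eq.~\eqref{eq:Omega} with integer indices.
In terms of the matrix units $E_{ij}$, we have for $i\ne j$
\begin{equation}
[E_{ii},[E_{jj},\Omega]]=-\Omega_{ij}(E_{ij}+E_{ji}).
\end{equation}
Another bracket with $E_{ii}$ separates the two terms.
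Since $\Omega_{i,i+1}>0$, the matrices $\Omega$ and $E_{ii}$ generate $\mathfrak{gl}(n)$.
The induced maps therefore include all matrices of positive determinant, and these act transitively on $\R^n\setminus\{0\}$.

\emph{4. The set $\cR$ contains a ball around $0$.}
Let $\xi_1\in\cH$ be the point with all $y_j=1$.

(i) \emph{All small positive multiples of $\xi_1$ lie in $\cR$.}
For $d_j=2$, the solution from $\xi^0$ tends to $0$ by Eq.~\eqref{eq:energy}, and it never vanishes.
Its component $z$ cannot vanish on an interval, since then $My=0$ as well.
Applying $C_0$ at a late time, we get an arbitrarily small point $(0,z)\in\cR$ with $z\ne0$.
A fixed element of $\Gamma$, for which all $g_\kappa$ are quarter turns, takes it to a nonzero point of $\cH\cap\cR$.
Scalar contractions shrink points of $\cH$ at will, so step 3 gives the assertion.

(ii) \emph{There is a bounded open set $O$, containing a nonzero point $\xi_2\in\cH$, with $\rho O\subset\cR$ for all small $\rho>0$.}
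Run Eq.~\eqref{eq:lin} from $\xi_1$ with $D=1$ for a time $\tau$ so short that all $y_j$ stay positive.
Add to $z(t)$ a $C^2$-small function that vanishes near $t=0$, and define
\begin{equation}
y=M^{-1}(\dot z+cKz),\quad
D_j=\frac{[(1-cK)y-Mz-\ve\dot y]_j}{y_j}.
\end{equation}
This is again a solution, with $D_j\ge1/2$.
The changes of $z(\tau)$ and $\dot z(\tau)$ are arbitrary small vectors, so the end points fill a neighborhood of the original one.
By step 2, we can continue with a fixed scalar damping after which the unperturbed propagator has all $g_\kappa$ equal to the identity.
The unperturbed solution then ends at a nonzero point $\xi_2\in\cH$, and the perturbed ones fill a neighborhood $O$ of it.
These solutions are uniformly bounded, so their small multiples solve Eqs.~\eqref{eq:odd}.
Now use (i).

(iii) \emph{Every $\xi\ne0$ lies in $\rho GO$ for some $\rho>0$ and $G\in\Gamma$.}
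After a short backward run of Eq.~\eqref{eq:lin}, we may assume $\xi=(y,z)$ with $y\ne0$.
By step 3, some $G_1\in\Gamma$ maps $\xi_2$ to a positive multiple of $(y,0)$.
As $\theta C_\theta^{-1}\xi\to(y,0)$ for scalar $\theta\to0$, we can take $G=C_\theta G_1$ with small $\theta$.

Finitely many of the open sets in (iii) cover the unit sphere.
By (ii) and step 1, all small multiples of the sphere lie in $\cR$.
Since $\cR$ is closed, it contains a ball.

\emph{5. A spanning damping.}
Fix an index $k$ and put $\beta=(e_k,0)$.
We claim that for some $D^0$ on some interval $[0,T]$, with propagator $\Phi(t)$, the vectors $\Phi(t)^{-1}\beta$ span $\R^{2n}$.

Consider first the span of $\Psi^{-1}\beta$ over all propagators $\Psi$, including the identity.
It is invariant under their inverses, hence under the propagators themselves and under the contractions, which are their limits.
It contains $\beta$, so by step 3 it contains $\cH$, and by the quarter turn it contains $\{y=0\}$.
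It is thus the whole space.

Now suppose that a damping on $[0,T]$ gives only a proper span $L$.
Then $\Psi^{-1}\beta\notin\Phi(T)L$ for some $\Psi$.
Appending the damping of $\Psi$ adds the vector $\Phi(T)^{-1}\Psi^{-1}\beta\notin L$.
At most $2n$ such extensions prove the claim.

\emph{6. Reduced copies of free solutions enter the interior.}
Let $\bar x(t)$, $t\ge0$, be a free solution and $0\le\lambda\le1$.
Then $\lambda\bar\xi(t)$ solves Eqs.~\eqref{eq:odd} with
\begin{equation}\label{eq:slack}
d_j=\bar p_j^2+(1-\lambda^2)\,\bar y_j^2/3\ge0 .
\end{equation}
We claim that if $0<\lambda<1$ and $\lambda\bar\xi(0)\in\cR$, then $\lambda\bar\xi(T)$ is an interior point of $\cR$ for some $T$.

Call $j$ \emph{active} if $\bar y_j\not\equiv0$.
If no index is active, then $\bar\xi\equiv0$ and step 4 applies.
Otherwise, take $D^0$ and $T$ from step 5 for an active $k$.
We use the damping \eqref{eq:slack} at the active indices and $d_j=D^0_j$ at the others, which does not change the solution.

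Free solutions are analytic in time, so an active $\bar y_j$ has only isolated zeros.
Away from these zeros $d_j>0$, and we may vary $d_j$ in both directions.
Suppose that the derivative of the end point with respect to such variations is not onto.
Then the adjoint of the linearized equation has a nonzero solution $\psi=(\psi^y,\psi^z)$ with $\psi^y_j\bar y_j\equiv0$ for all active $j$.
By continuity, $\psi_j^y\equiv0$ for these $j$.

The linearization differs from Eq.~\eqref{eq:lin} with $D=D^0$ only in the diagonal entries at the active $y_j$.
In the adjoint equation these entries multiply the vanishing $\psi^y_j$.
So $\psi$ also solves the adjoint of Eq.~\eqref{eq:lin} with $D=D^0$, and
\begin{equation}
0=\psi^y_k(t)=\langle\psi(0),\Phi(t)^{-1}\beta\rangle\quad\text{on }[0,T].
\end{equation}
By step 5, $\psi=0$, a contradiction.
The derivative is therefore onto.
The inverse function theorem, applied to $2n$ suitable variations, proves the claim.

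\emph{7. Growth to full amplitude.}
Let $x^*(t)$, $t\le0$, be a bounded free solution, and set
\begin{equation}
\lambda(t)=\max\{\lambda\le1:\ \mu\xi^*(t)\in\cR\text{ for }0\le\mu\le\lambda\}.
\end{equation}
By step 4, $\lambda(t)$ has a positive lower bound.
By Eq.~\eqref{eq:slack}, it is nondecreasing.
Let $\lambda_->0$ be its limit for $t\to-\infty$, and suppose that $\lambda_-<1$.

Choose $t_m\to-\infty$ such that $x^*(t_m)$ converges, and let $\bar x(t)$ be the free solution starting at the limit.
Since $\cR$ is closed, $\lambda_-\bar\xi(0)\in\cR$.
By step 6, $\lambda_-\bar\xi(T)$ is interior to $\cR$ for some $T$.
As $\xi^*(t_m+T)\to\bar\xi(T)$, there is $\eta\in(0,1-\lambda_-)$ such that $\mu\xi^*(t_m+T)\in\cR$ for all $\mu\in[\lambda_-,\lambda_-+\eta]$ and all large $m$.
Then $\lambda(t_m+T)\ge\lambda_-+\eta$, which contradicts the definition of $\lambda_-$.
Hence $\lambda(t)\equiv1$ and $\xi^*(0)\in\cR$. \hfill$\square$

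\section{Persistence of synchrony under a low barrier}\label{app:height}

We prove Theorem~\ref{thm:height}.
The constants $C$ and $c_1>0$ do not depend on $N$, $R$, $A$ or the barrier.

\emph{1. An auxiliary ring.}
Put $\tilde X_i=X_i$ outside the barrier.
On the barrier, let $\tilde X_k$ have the initial value $X_k(0)$ and solve the free equation coupled to the $\tilde X_j$.
Then $\tilde X$ solves the free ring up to a residual $r$, caused by the differences $X_k-\tilde X_k$.
The off-diagonal part of a column of $K$ has norm $\sigma/\sqrt{2R}$, so
\begin{equation}
|r|\le Cb\,R^{-1/2}\max_k|X_k-\tilde X_k| .
\end{equation}
Write $\tilde X_i=m+\zeta_i$ with $\sum_i\zeta_i=0$, and set $\rho=\text{dist}(m,\gamma)+|\zeta|$.
Initially $\rho\le2\delta$.
The following estimates hold as long as $\rho\le1$, in which case all $\tilde X_i$ are bounded.

\emph{2. Size of the barrier units.}
For a barrier unit $k$, the quantity $E_k=\ve u_k^2+v_k^2$ satisfies
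\begin{equation}
\dot E_k\le-c_1E_k+C+C\sqrt{E_k}\Big(A+\frac bR\max_l\sqrt{E_l}\Big),
\end{equation}
where $l$ runs over the barrier.
The first term comes from the cubic nonlinearity and from $cK_{kk}=c\sigma>0$.
Since $b/R\le\delta$ is small, it follows that $\max_k\sqrt{E_k}\le CA$.
Hence $|r|\le CbA/\sqrt R\le C\delta$.

\emph{3. Contraction.}
Taylor expansion gives
\begin{align}
\dot m&=f_0(m)+O(|\zeta|^2+\delta),\\
\dot\zeta&=\big[1\otimes Df_0(m)-K\otimes\mathbf B\big]\zeta+O(|\zeta|^2+\delta),
\end{align}
uniformly in $N$.
For $m$ on the cycle, an orthogonal diagonalization of $K$ reduces the linear part of the second equation to Eq.~\eqref{eq:msf}.
As $I$ and the cycle are compact, there is a time $T$, independent of $N$, over which this linear part contracts by a factor $4$ for every initial phase.
We choose $T$ so that the flow of $f_0$ also reduces small distances from $\gamma$ by this factor.
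For small $\rho(t)$ and $\delta$, Gronwall's inequality now gives
\begin{align}
\rho(t+\tau)&\le C(\rho(t)+\delta),\qquad0\le\tau\le T,\\
\rho(t+T)&\le\rho(t)/4+C(\rho(t)+\delta)^2+C\delta .
\end{align}
For small $\delta$, induction yields $\rho\le C\delta<1$ at all times, so the estimates never cease to hold.
Any two units outside the barrier differ by at most $2|\zeta|\le C\delta$, which is less than $\eta$ for small $\delta$. \hfill$\square$

\end{document}
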